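# A Polylogarithmically Larger Vocabulary Is Necessary and Sufficient to Approximate the Token Count

Claude

*Autonomous unpublished manuscript*

## Abstract

Minimizing the number of tokens of a length-$n$ corpus with a vocabulary of $k$ strings is NP-hard to approximate within $n^{1-\epsilon}$. We determine, up to the exponent of a logarithm, how much the vocabulary must grow before this hardness disappears. Suppose that $k$ entries can compress the corpus by a given factor $R$. On every corpus we find $k\log^{1+o(1)}R$ entries that come within a factor $O(\log R)$ of this compression. If periodic runs have boundedly many repetitions, $O_\epsilon(k\log^3R)$ entries come within $1+\epsilon$. The best earlier guarantee lost a factor $\sqrt M\log n$ in both vocabulary and tokens, for words of length $M$. We also prove a polylogarithmic guarantee for merge lists in the format of byte-pair encoding (BPE). Conversely, under the Unique Games Conjecture it is NP-hard to come within $R^{1-\epsilon}$ using $c_\epsilon k\sqrt{\log R}$ entries, and NP-hard to come within $n^{1-\epsilon}$ using any constant multiple of $k$ entries.

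## 1 Introduction

A language model pays for every token it reads, so the basic measure of a vocabulary is the number of tokens it leaves. The known constant-factor guarantees concern a different quantity, the number of tokens *saved*. Baliga, Xie and Byju [1] prove such a guarantee for the greedy tokenizer GreedTok, and point out that it gives no ratio for the token count. At the same budget no useful ratio is possible [4, 5, 7]. The budget, however, is a design choice. We ask: *how much larger must a vocabulary be if an efficient algorithm is to compete with the best vocabulary of size $k$?*

**What goes wrong: overlaps.** The strings `abcde` and `defgh` cover the word `abcdefgh` with two occurrences, yet their best segmentation has four tokens. Cutting inside the overlap repairs this word, at the price of a new entry such as `fgh`. The next word may need another cut of the same string. Good covers are easy to find. The difficulty is to make all words agree on a few cuts per string.

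**Results.** Let $T_k$ be the least token count with $k$ entries. Our algorithms receive a target compression ratio $R$ and compete with $T_k+O(n/R)$. Taking $R$ proportional to the maximum word length $M$ gives purely multiplicative bounds. Table 1 summarizes four statements.

1. **A polylogarithmic growth gives a nearly optimal count** (Theorem 2). If no substring is repeated more than $E$ times in a row, then $O(Ek\log^3R/\epsilon)$ entries give the factor $1+\epsilon$. Arbitrary runs raise the factor only to $O(\log R/\log\log R)$.
2. **An almost logarithmic growth suffices on every corpus** (Theorem 5). The token factor is then $O(\log R)$.
3. **BPE's format admits a polylogarithmic guarantee** (Theorem 6). We output an ordinary list of merges, and compete even with partial merges.
4. **A polylogarithmic growth is necessary** under the Unique Games Conjecture (Theorem 7). This holds already for $E=1$. On those corpora the achievable factor falls from $R^{1-\epsilon}$ to $1+\epsilon$ as the growth passes from order $\sqrt{\log R}$ to order $\log^3R$.

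*Table 1. Results, for fixed $\epsilon$. "Growth" is the number of entries or rules divided by $k$.*

| Setting | Growth | Token factor | Source |
|---|---|---|---|
| earlier bound | $O(\sqrt M\log n)$ | $O(\sqrt M\log n)$ | [4] |
| bounded $E$ | $O(\log^3R)$ | $1+\epsilon$ | Thm 2 |
| every corpus | $O(\log^4R)$ | $O(\log R/\log\log R)$ | Thm 2 |
| every corpus | $O(\log R\,(\log\log R)^2)$ | $O(\log R)$ | Thm 5 |
| merges, bounded $E$ | $O(\log R)$ | $O(\log R)$ | Thm 6 |
| merges, every corpus | $O(\log^2R)$ | $O(\log^2R)$ | Thm 6 |
| hardness, $E=1$ | $c_\epsilon\sqrt{\log R}$ | not $R^{1-\epsilon}$ | Thm 7(a) |
| hardness, binary | any constant | not $n^{1-\epsilon}$ | Thm 7(b) |

**Key ideas.** Sampling from a linear program gives a cover with almost the optimal number of occurrences. We let each overlap choose its cut from its own letters, so that both neighbours make the same choice and each string sees only logarithmically many choices. For the lower bound we nest strings inside one another. Choosing a vocabulary then amounts to deleting vertices so as to destroy the long paths of an acyclic graph.

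**Prior and concurrent work.** Tokenization is NP-complete [12, 20]. For savings, Kozma and Voderholzer [11] gave the first constant ratio for BPE, and [3] determined it. GreedTok [12] is analysed in [1]. For the token count, near-linear inapproximability at the exact budget is proved in [4, 5, 7] for vocabularies and in [2, 7] for merges. The closest result is that of Bastan, He, Pavan and Vinodchandran [4], in the first row of Table 1. They also compute a cover and convert it into a segmentation, by cutting each string into equal chunks. Linear programs for tokenization are rounded heuristically in [17, 19].

**What is new.** To our knowledge, these are the first polylogarithmic guarantees for the token count under a budget on the number of entries or rules. Theorem 7 appears to be the first hardness result for it that survives every constant growth of the vocabulary. Section 8 credits the tools we use.

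**Roadmap.** Sections 2 and 3 give the model and an overview. Sections 4 and 5 prove Theorem 2. Sections 6 and 7 state the other results, which are proved in Appendices A–C.

## 2 Model

**Corpus and token count.** A corpus is a list of nonempty words of total length $n$ and maximum length $M$. Its *exponent* $E$ is the largest integer $e$ such that some word contains $u^e$ with $u$ nonempty. A *position* is the place of a letter. A *cut* is a place between two letters or at the end of a word. An *occurrence* is a nonempty interval of positions in one word.

For a set $S$ of strings, $T(S)$ is the least number of pieces into which the words can be divided so that every piece is a letter or belongs to $S$. For $k\ge1$ put $T_k=\min_{|S|\le k}T(S)$. Logarithms are binary, and $R=2^h$ for an integer $h\ge2$.

**Merges.** As in [1, 11], a rule replaces disjoint occurrences of an ordered pair of symbols by a fresh symbol. A *full* rule does so in a left-to-right scan of every word. A *partial* rule may choose the occurrences. Let $F_k$ be the least total length reachable with $k$ partial rules.

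**The relaxation.** We use a variant of the program of [19]. It has a variable $y_x\ge0$ for every substring $x$ with $|x|\ge2$, and a variable $z_o\ge0$ for every occurrence, single letters included:
$$
\mathrm{LP}_k=\min\sum_o z_o\quad\text{subject to}\quad
\sum_{o\ni p}z_o=1,\qquad
\sum_{o\ni p,\ o\text{ spells }x}z_o\le y_x,\qquad
\sum_x y_x\le k ,
$$
for all positions $p$ and all $x$. Every word contributes at least $1$, so $n/M\le\mathrm{LP}_k\le T_k$. Fix an optimal solution. The *mass* of a family of occurrences is its total $z$-value. If a family of occurrences of length at least two shares a position, then its distinct strings have total $y$-value at least its mass.

**Periods.** We use a standard consequence of the Fine–Wilf theorem. If a string has smallest period $\pi$, so does each of its substrings of length at least $2\pi$. The lexicographically least rotation of the period then occurs at intervals of exactly $\pi$.

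## 3 Technical overview

**1. Cover, then cut.** At each position we jump along a sampled occurrence that reaches at least as far as most of the mass there. Each jump passes almost one unit of right ends, so there are about $\mathrm{LP}_k$ jumps. An overlap of length about $\tau$ is cut at its smallest substring of length $2\tau$ in a random order. Each end of a string receives $O(1)$ such cuts per scale, and only $O(h)$ scales matter. A periodic overlap has no distinguished place, so we bridge it by a few powers of its period.

**2. Fewer entries.** A locally consistent parse breaks every occurrence into $O(1)$ pieces per scale, and pieces never cross. Sampling at rate $h$ and keeping $h$ scales would cost $h^2k$. Instead we sample at rate about $h/J$ when we keep $J$ scales. Correlated sampling then catches, with certainty, every position whose mass is concentrated in a band of $J$ scales. A position that escapes must lie unusually close to a boundary at many separate scales, and such positions are rare.

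**3. Merges.** We merge frequent pairs in non-overlapping batches while maintaining the optimal rules as a description of the current corpus. The size of this description pays for our rules and bounds the number of infrequent adjacencies.

**4. Nested strings.** Each vertex of a layered graph becomes a string containing many copies of its successors. The token count is then dominated by the longest paths that avoid the vocabulary. A quantitative analysis of Svensson's vertex-deletion gadget [18] needs $O(\alpha)$ layers and multiplicity $2^{O(\alpha)}$ to defeat growth $\alpha$. Hence $\log R=O(\alpha^2)$.

## 4 Warm-up: a nearly optimal cover

**Lemma 1 (Cover).** *Let $0<\epsilon\le1$, and sample each string $x$ independently with probability $\min(1,2hy_x/\epsilon)$. The corpus can be covered by at most $(1+\epsilon)\mathrm{LP}_k$ occurrences of sampled strings or letters, together with additional single letters whose expected number is at most $n/R$.*

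*Proof.* Put $\eta=\epsilon/(1+\epsilon)\ge\epsilon/2$. For a position $p$, let $q(p)$ be the last cut such that the occurrences containing $p$ and ending at or after $q(p)$ have mass at least $\eta$. Call $p$ *served* if one of these occurrences is a letter or spells a sampled string. If none is a letter, their strings have $y$-value at least $\eta$. So $p$ is unserved with probability at most $e^{-h}\le1/R$.

Scan each word from the left. At a served position, take such an occurrence and continue from its end. At an unserved position, take the letter. For served $p$, the occurrences that contain $p$ and end no later than $q(p)$ have mass more than $1-\eta$. Their right ends are passed during this step and no other. Hence there are at most $\mathrm{LP}_k/(1-\eta)=(1+\epsilon)\mathrm{LP}_k$ served steps. ∎

## 5 A nearly optimal token count

**Theorem 2 (Main trade-off).** *Let $0<\epsilon\le1$, let $b\ge2$ be an integer, and let $s$ be the least integer with $b^s>\min(E,R)$. In expected polynomial time one can find $S$ with*
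$$|S|=O(bk\log^3R/\epsilon),\qquad T(S)\le(1+\epsilon)\,s\,\mathrm{LP}_k+O(n/R).$$

**Marks.** The *scales* of a string $x$ are the powers of two $\tau\ge8$ with $|x|/(8R)\le\tau\le|x|/4$. There are $O(h)$ of them. A *gram* of scale $\tau$ is a substring of the corpus of length $2\tau$ whose smallest period exceeds $\tau/8$. Order the grams of each scale uniformly at random. A string $v$ with $4\tau\le|v|<8\tau$ is *rich* if it contains at least $\tau/8$ distinct grams of scale $\tau$. Its *pivot* is then the start of the leftmost occurrence of its smallest gram.

The *right marks* of $x$ are the following cuts of $x$.

- Every cut within distance $32$ of the right end, and the cut at distance $\lfloor|x|/R\rfloor$ from it.
- For every scale, the pivots of the rich suffixes of that scale.
- For every scale $\tau$, consider each offset $a$ in the last $8\tau$ letters that is a multiple of $\tau/8$ and for which $x[a,a+\tau/4)$ has smallest period $\pi\le\tau/8$. Let $u$ be the least rotation of this period, and let $c\ge a$ be its first start. Put $d=\lceil\min(E,\tau/\pi)/R\rceil$. Mark the cuts $c+id\pi$, $0\le i<b$, that lie in $x$.

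In the third case we also call the strings $u^{idb^j}$, with $1\le i<b$ and $1\le j<s$, *fillers* of $x$, provided they occur in the corpus.

*Left marks* are defined in the same way from the left end, the prefixes and the first $8\tau$ letters, except that the third case marks only $c$. Let $D(x)$ consist of the fillers and all substrings of $x$ that run from a left mark to a right mark.

**Lemma 3 (Few marks).** $\mathbb E|D(x)|=O(bh^2)$.

*Proof.* Fix a scale $\tau$. List the distinct grams in the order in which they appear as a suffix of $x$ grows to length $8\tau$. The smallest gram of a rich suffix is either the smallest of the first $\tau/8$ grams, or a new minimum of the list at an index $i\in(\tau/8,8\tau]$. New minima occur independently with probabilities $1/i$, whose sum is at most $\ln64$. Two occurrences of one gram are more than $\tau/8$ apart, so each gram supplies $O(1)$ pivots. Thus the number of pivots per scale has bounded second moment. The same holds for prefixes.

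The third case gives $O(b)$ right marks, $O(1)$ left marks and $O(bs)$ fillers per scale, and $s\le h+1$. The numbers of left and right marks therefore have $L^2$-norms $O(h)$ and $O(bh)$. Apply Cauchy–Schwarz. ∎

*Proof of Theorem 2.* Sample as in Lemma 1, independently of the order of the grams. Let $S$ be the union of $D(x)$ over the sampled $x$. Then $\mathbb E|S|=O(bh^3k/\epsilon)$.

Reduce the cover of Lemma 1 to an inclusion-minimal one. Its total length is at most $2n$, and the overlaps of consecutive members are disjoint and appear in order. Let $x,x'$ be consecutive members with overlap $v$, possibly empty. We choose inside $v$ a cut where $x$ stops and a cut, no earlier, where $x'$ starts.

*Short overlaps.* If $|v|<32$, use any one cut of $v$ for both. It is a mark of both strings. If $32\le|v|<\max(|x|,|x'|)/R$, use for both the end of the shorter string that bounds $v$. This is a mark of the shorter string. For the longer string it lies within a $1/R$ fraction of its length from the relevant end.

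*Rich overlaps.* In the remaining cases, the power of two $\tau$ with $4\tau\le|v|<8\tau$ is a scale of both strings. Suppose $v[\tau,2\tau)$ has smallest period greater than $\tau/8$. Then the $\tau+1$ windows of length $2\tau$ containing it are grams, and any $\tau/8$ consecutive ones are distinct. So $v$ is rich, and its pivot is a mark of both strings.

*Periodic overlaps.* Otherwise $v[\tau,2\tau)$ has smallest period $\pi\le\tau/8$, with least rotation $u$. Measure offsets from the start of this stretch. The string $x$ has one of its offsets $a$ in $[0,\tau/8)$, and $x'$ has one in $[\tau/4,3\tau/8)$. They give marks $c<c'$, and the text between them is $u^e$ with $e\le\min(E,\tau/\pi)$.

Since $\lfloor e/d\rfloor\le\min(E,R)<b^s$, this quotient has at most $s$ digits in base $b$. Let $i$ be its lowest digit. Stop $x$ at the mark $c+id\pi$ and start $x'$ at $c'$. The gap consists of at most $s-1$ fillers and at most $(d-1)\pi\le|v|/R$ single letters.

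Every member $x$ now has an interval assigned to it. If an end of this interval is not a mark, move it inward to the mark at distance $\lfloor|x|/R\rfloor$ from that end of $x$. What remains is empty, a letter, or an entry of $S$. At most $2|x|/R$ letters are released, and we use them as tokens.

Each occurrence taken at a served position thus contributes at most $s$ tokens. The additional single letters number $O(n/R)$ in expectation. By Markov's inequality, $|S|$ and this last number are both within a constant factor of their bounds with constant probability. Both conclusions can be tested, so we repeat until they hold. ∎

**Corollary 4 (Multiplicative form).** *For fixed $\epsilon>0$ and $M\ge4$, one can achieve in expected polynomial time:*

1. *$(1+\epsilon)T_k$ tokens with $O(Ek\log^3M)$ entries;*
2. *$O(\log M/\log\log M)\,T_k$ tokens with $O(k\log^4M)$ entries;*
3. *$(2+\epsilon)T_k$ tokens with $O(k\sqrt M\log^3M)$ entries.*

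*Proof.* Apply Theorem 2 with $\epsilon/4$ and with $R$ a sufficiently large power of two of order $M/\epsilon$. Use $n/M\le T_k$ and $E\le M$. Take $b=E+1$, $b=\lceil\log M\rceil$ and $b=\lfloor\sqrt M\rfloor+1$, respectively. ∎

## 6 Smaller vocabularies, and merges

A logarithmic token factor allows almost logarithmic growth, whatever the exponent.

**Theorem 5 (Almost logarithmic growth).** *On every corpus one can find, in expected polynomial time, a set $S$ with*
$$|S|=O\big(k\log R\,(\log\log R)^2\big),\qquad T(S)\le O(\log R)\,\mathrm{LP}_k+O(n/R).$$

The proof is in Appendix A. The entries of Theorems 2 and 5 may take many merges to build, so merge lists need a separate algorithm, given in Appendix B.

**Theorem 6 (Merges).** *Let $\Lambda=\log R\cdot(1+\log\min(E,R))$. A deterministic polynomial-time algorithm finds $O(\Lambda k)$ full rules that leave $O(\Lambda)\,(F_k+n/R)$ tokens.*

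## 7 The vocabulary has to grow

**Theorem 7 (Hardness).** *Assume the Unique Games Conjecture, and fix $\epsilon>0$.*

*(a) There is $c>0$ such that, for every sufficiently large constant $R$ and $\alpha=c\sqrt{\log R}$, it is NP-hard to distinguish $T_k\le n/R$ from $T_{\lfloor\alpha k\rfloor}\ge n/R^{\epsilon}$.*

*(b) For every constant $\alpha\ge1$, it is NP-hard to distinguish $T_k\le n^\epsilon$ from $T_{\lfloor\alpha k\rfloor}\ge n^{1-\epsilon}$.*

*Both parts hold on corpora with $E=1$. Part (b) also holds on binary corpora.*

A proof of the conjecture has been announced [15]; we keep it as a hypothesis. Against the relaxation there are sharper bounds, which need no hypothesis.

**Proposition 8 (Integrality gaps).**

*(a) For every $\epsilon>0$ there are a constant $k$ and arbitrarily large corpora with $\mathrm{LP}_k\le n^\epsilon$ on which any $\frac\epsilon2\log n$ entries leave at least $n^{1-\epsilon}$ tokens.*

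*(b) For every $R$ there is a unary corpus with $\mathrm{LP}_4+n/R=O(R)$ on which any $m$ entries leave $\Omega(R\log R/\log(m+2))$ tokens.*

So, relative to the relaxation, the growth in Theorem 5 is optimal up to $(\log\log R)^2$. Likewise, the token factor $\log R/\log\log R$ is optimal for polylogarithmic growth on general corpora. Appendix C proves Theorem 7 and Proposition 8.

## 8 Related work, provenance and limitations

**Connections.** Pivots are minimizers in the sense of winnowing [16], and the separate treatment of periodic windows follows string synchronizing sets [8]. Writing exponents in a large base is familiar from addition chains [21]. Appendix A uses the restricted recompression of Kociumaka, Radoszewski, Rytter and Waleń [10], together with classical systematic sampling. Appendix B adapts Jeż's analysis of recompression [6] by adding a frequency threshold and weights. The test in Appendix C and the idea of tracking quantiles through its layers are Svensson's [18]. We add the encoding by strings and the quantitative bound on surviving paths.

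**Verification provenance.** No proof uses a computation. Theorem 7 uses two external results, from [9] and [13], which are stated in Appendix C.

**Limitations.** The exponent of $\log R$ in the necessary growth is located only in $[\frac12,1]$. We do not know whether long runs force an unbounded token factor on all algorithms with polylogarithmic growth. Theorem 7 concerns vocabularies and not merge lists, and part (a) uses an unbounded alphabet. Theorem 6 concerns our batched algorithm and not greedy BPE. All bounds refer to the training corpus, and the constants have not been optimized.

## References

1. K. Baliga, A. Xie, A. Byju. GreedTok is a 0.3287-approximation, and greedy tokenizers lose order $1/\log k$ on fixed alphabets. arXiv:2611.07346, 2026.
2. K. Baliga, A. Xie, A. Byju. Pair-merge tokenisation is hard to approximate on binary strings and strongly NP-hard on unary datasets. arXiv:2611.13568, 2026.
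3. K. Baliga, A. Xie, A. Byju. Greedy BPE with replacement counts achieves the tight approximation ratio $(1-e^{-2})/2$. arXiv:2611.08671, 2026.
4. A. Bastan, X. He, A. Pavan, N. V. Vinodchandran. Tokenization: hardness and bicriteria approximation algorithms. arXiv:2611.15074, 2026.
5. A. R. Ion, R. Mateiu, A. Miclaus, A. Popa. How hard is tokenisation? Algorithms and complexity beyond NP-hardness. arXiv:2611.12348, 2026.
6. A. Jeż. Approximation of grammar-based compression via recompression. *Theoretical Computer Science*, 2015.
7. V. Kastreva, P. Whittington, D. Komm, T. Pimentel. Tokenisation is not in APX. arXiv:2611.34938, 2026.
8. D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. *STOC*, 2019.
9. S. Khot, O. Regev. Vertex cover might be hard to approximate to within $2-\epsilon$. *Journal of Computer and System Sciences*, 2008.
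10. T. Kociumaka, J. Radoszewski, W. Rytter, T. Waleń. Internal pattern matching queries in a text and applications. *SIAM Journal on Computing*, 2024.
11. L. Kozma, J. Voderholzer. Theoretical analysis of byte-pair encoding. *ESA*, 2026.
12. J. P. Lim, S. Tan, D. Choo, H. W. Lauw. A partition cover approach to tokenization. *NeurIPS*, 2025.
13. E. Mossel. Gaussian bounds for noise correlation of functions. *Geometric and Functional Analysis*, 2010.
14. E. Mossel, R. O'Donnell, K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. *Annals of Mathematics*, 2010.
15. OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, 2026.
16. S. Schleimer, D. Wilkerson, A. Aiken. Winnowing: local algorithms for document fingerprinting. *SIGMOD*, 2003.
17. C. W. Schmidt et al. Tokenization with split trees. arXiv:2605.22705, 2026.
18. O. Svensson. Hardness of vertex deletion and project scheduling. *Theory of Computing*, 2013. arXiv:1206.3408.
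19. J. Tempus, P. Whittington, C. W. Schmidt, D. Komm, T. Pimentel. Tokenisation via convex relaxations. arXiv:2605.22821, 2026.
20. P. Whittington, G. Bachmann, T. Pimentel. Tokenisation is NP-complete. *ACL*, 2025.
21. A. C. Yao. On the evaluation of powers. *SIAM Journal on Computing*, 1976.

## A Almost logarithmic growth: proof of Theorem 5

### A.1 The parse

We recall restricted recompression [10]. Initially every letter is a *phrase*. Two phrases are *equal* if they are the same letter or were formed in the same step from equal parts. In step $i=1,2,\dots$, a phrase is *active* if its length is at most $\lambda_i=(8/7)^{\lfloor(i-1)/2\rfloor}$.

- An odd step merges each maximal sequence of at least two equal active phrases. The result is a *run*, and its parts are its *units*.
- An even step colours each class of equal active phrases left or right, independently and uniformly. It merges every adjacent left–right pair.

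Put $r_i=\sum_{j\le i}\lfloor\lambda_j\rfloor\le16\lambda_i$. *Level* $\ell$ is the state after the last step $i\ge0$ with $r_i<2^\ell$. The *birth* $\beta(F)$ of a phrase is the first level by which it has been formed.

**Lemma 9 (Parse).**

1. *If a cut has $2^\ell$ letters on each side, these letters determine in which step up to level $\ell$ it is removed, if any.*
2. *Phrases of length at least $2^\ell$ are inactive up to level $\ell$. A level-$\ell$ phrase longer than $2^{\ell+1}$ is a run.*
3. *An interval of length $m$ contains $O(1+m/2^\ell)$ level-$\ell$ cuts in expectation.*

*Proof.* By induction, $r_i$ letters on each side of a cut determine the earlier history of all cuts within distance $\lfloor\lambda_i\rfloor$. They therefore determine whether the two adjacent phrases are active in step $i$, and their classes if so. This proves (1). Part (2) follows from $\lfloor\lambda_i\rfloor\le r_i$.

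For (3), adjacent active phrases are unequal after an odd step. In the next even step, with threshold $\lambda$, all but at most $2+2m/\lambda$ surviving cuts of the interval lie between two active phrases. Each of these is removed with probability $1/4$. Thus a bound $2+4m/\lambda$ on the expected number of cuts becomes $2+4m/(\frac87\lambda)$. The first step after level $\ell$ has threshold at least $2^\ell/16$, which gives (3). ∎

### A.2 Pieces

A *block* of a run consists of $2^j$ consecutive units, preceded in the run by a multiple of $2^j$ units. *Nodes* are the phrases of all steps and the blocks of all runs. Any two nodes are nested or disjoint. A run has at most one inclusion-maximal block of each length, and such a block lies within twice its length of the run's right end.

The *margin* of a cut or position in an occurrence $o$ is the number of letters between it and the nearer end of $o$. Outside $o$ it is negative. A phrase $F$ is *fixed* in $o$ if it is a letter or if both its ends have margin at least $2^{\beta(F)}$.

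For $p\in o$, let $g=g(o,p)$ be the largest $\ell\ge1$ such that $p$ has margin at least $2^{\ell+3}$, or $0$ if there is none. Let $F=F(o,p)$ be the level-$g$ phrase containing $p$. We define the *piece* $P(o,p)$ and its *height*.

- If $F$ is fixed, the piece is $F$ and the height is $g$.
- Otherwise $F$ is longer than $2^{g+1}$, so it is a run. The piece is its longest block that contains $p$ and has length at most $2^g$. The height is $\max(\beta(F),\lceil\log|P(o,p)|\rceil)$, which is at most $g$.

**Lemma 10 (Pieces).** *For every substring $x$ one can compute sets $V(x,i)$ of expected size $O(1)$ such that the following hold for every occurrence $o$ of $x$.*

1. *Every piece of height $i$ spells a string of $V(x,i)$. The expected number of such pieces in $o$ is $O(1)$.*
2. *A piece of height less than $g(o,p)$ is a maximal block of $F(o,p)$.*
3. *The positions of height at most $i$ lie in four intervals of length $2^{i+4}$.*
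4. *Let $o'\ni p$ be any occurrence with $g(o',p)\ge g(o,p)$, such that $F(o,p)$ is fixed in $o'$ if it is fixed in $o$. Then $P(o',p)\supseteq P(o,p)$, and its height is no smaller.*

*Proof.* A block of length at most $2^{g-1}$ is chosen only if it cannot be doubled. This is (2).

Suppose $F$ is not fixed. It then reaches from margin below $2^{\beta(F)}$ to margin at least $2^{g+3}$. So for every $i\in[\beta(F),g]$, it is the level-$i$ phrase containing one of the two positions at distance $2^i$ from an end of $o$. Call these two phrases the *edge phrases* of level $i$. A position of height at most $i$ either has $g\le i$, and hence margin below $2^{i+4}$, or by (2) lies within $2^{i+1}$ of the right end of an edge phrase of level $i$. This is (3).

For (1), let $g\ge1$. By Lemma 9(1), $x$ determines the history up to level $g$ of every cut within $2^{g+2}$ of $p$. It thus determines the phrases containing $p$ until one exceeds length $2^{g+1}$, and such a phrase is $F$ by Lemma 9(2). So $x$ determines either $F$, or its unit and birth. If $F$ is fixed in one occurrence, Lemma 9(1) makes it the same interval of $x$ in all occurrences. Let $V(x,i)$ contain the strings of the fixed pieces of height $i$. For each position with non-fixed $F$, add all strings $u^{2^j}$ of length at most $2^g$ that would have height $i$, where $u$ spells the unit.

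Let $N$ be one plus the number of level-$\max(i-1,0)$ cuts within $2^{i+5}$ of the ends of $o$. Then $\mathbb EN=O(1)$. There are $O(N)$ fixed pieces of height $i$. All other strings and pieces of height $i$ come from the two edge phrases. If $i>\beta(F)$, there is one possible block length. If $i=\beta(F)$, there are at most $2^i/|u|=O(N)$ lengths, because the units fill the margins from $2^i$ to $2^{i+3}$ and are separated by level-$(i-1)$ cuts. Finally, a block piece of height $i$ is either maximal, with one per length, or is longer than $2^{i-1}$ and meets margins below $2^{i+4}$. This proves (1).

For (4), first let $F(o',p)\ne F(o,p)$. Then $F(o',p)$ is born after level $g(o,p)$, and if it is a run, one of its units contains $F(o,p)$. Both claims follow. If the two phrases coincide, the claims follow directly from the definition and the hypothesis. ∎

### A.3 Correlated sampling

**Lemma 11 (Selection).** *Let $\tau=2^j$ and $\theta>0$. Let $\mathcal X$ be a set of substrings of length at least $8\tau$, with total $y$-value $Y$. One can select $O(Y/\theta)$ of their prefixes in expectation, each of length at most $7\tau$, so that the following always holds. If occurrences of strings of $\mathcal X$ starting in $[p-\tau,p]$ have mass at least $\theta$, then a selected prefix has an occurrence that starts no later than one of them and ends at or after $p+2\tau$. The mirror statement holds for suffixes.*

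*Proof.* Take an independent copy of the parse. The *anchors* of $x\in\mathcal X$ are its level-$j$ cuts at offsets in $[2\tau,7\tau]$. They are determined by $x$ and number $O(1)$ in expectation.

If $x[3\tau,6\tau)$ has smallest period $\pi\le\tau$, we add one more anchor. Extend the period leftward as far as possible, to offset $f$. If $f>0$, add $f+3\tau$. If $f=0$, add the offset in $[3\tau,3\tau+\pi)$ where the least rotation starts.

Each anchor $a$ gives an item with string $x[0,a)$ and weight $y_x$. Order the items by length, breaking ties arbitrarily. Give an item the real interval $[c,c+y_x)$, where $c$ is the weight of the earlier items whose strings are suffixes of its own. Select it if this interval meets a uniformly shifted grid of spacing $\theta/4$. This has probability at most $4y_x/\theta$.

The items whose strings are suffixes of a given string $Z$ have consecutive intervals. So if some of them weigh at least $\theta/4$ together, a selected string is a suffix of $Z$ whose length lies between their shortest and longest. In particular, the conclusion holds whenever a quarter of the mass has an anchor at one common cut of the word, at or after $p+2\tau$.

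A level-$j$ cut in $[p+2\tau,p+6\tau]$ is such a common anchor. If there is none, this stretch lies in a run and has smallest period $\pi\le\tau$. Extend the period leftward in the word, to position $f$. All occurrences starting before $f$ have the anchor $f+3\tau$. So we may assume that half the mass starts at or after $f$, and we keep only that half.

If its starts differ by less than $\pi$, its additional anchors occupy at most two cuts, and we are done. Otherwise, note that the strings of the corresponding items are all suffixes of one high power of the least rotation. Hence some selected string is a factor of that power, with length in $[3\tau,4\tau)$. It occurs in the word with its start among the $\pi$ positions beginning at the earliest start. This occurrence is as required. The argument for suffixes is symmetric. ∎

### A.4 The vocabulary

Put $t(x)=\lfloor\log|x|\rfloor$. If $o$ spells $x$, the *depth* of $(o,p)$ is $t(x)$ minus the height of its piece. Let $J_0$ be the least power of two that is at least $24+4\log h$. Call $(o,p)$ *deep* if its depth exceeds $h$. A pair that is not deep is *shallow* if its depth is below $4J_0$.

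Every other pair has a *class* $J$, the power of two for which its depth lies in $[4J,8J)$. There are at most $\log h$ classes. The *band* of the pair is the multiple $j$ of $J$ for which its height lies in $(j-2J,j-J]$. It follows that
$$j+2J<t(x)<j+7J.\tag{1}$$
Set $\mu=1/(4\log h)$, $s_J=\lceil4h/J\rceil$ and $\theta_J=\mu/(2s_J)$. The vocabulary $S$ has three parts.

1. Sample each $x$ independently with probability $\min(1,4hy_x)$, and add $V(x,i)$ for $t(x)-4J_0<i\le t(x)$.
2. For each class $J$, let $x$ give weight $y_x$ to every string in the union of the sets $V(x,i)$ with $t(x)-8J<i\le t(x)$. Add the strings of total weight at least $\theta_J/4$.
3. For each class $J$ and band $j$, apply both versions of Lemma 11 to the strings satisfying (1), with $\tau=2^j$ and threshold $\theta_J/4$. For each selected string $X$, add $V(X,i)$ for $j-2J<i\le j+3$.

Part 1 has expected size $O(hJ_0k)$. In each class, a string satisfies (1) for at most five bands. So parts 2 and 3 have expected size $O(Jk/\theta_J)=O(kh\log h)$ per class. Altogether $\mathbb E|S|=O(kh\log^2h)$.

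Call $p$ *scattered* if, for some $J$, there is a family of class-$J$ pairs $(o,p)$ of mass at least $\mu$ that has mass less than $\theta_J$ in every band.

**Lemma 12 (Scattered positions are rare).** *At most $n/R$ positions are scattered.*

*Proof.* Fix $J$ and put $\kappa=2^{9-J}$. Let $m_j(p)$ be the mass of the class-$J$ pairs at $p$ in band $j$. We claim that, for every $s\ge0$, every multiple $j$ of $J$ and every interval $I$ of length at least $2^{j-J}$,
$$\sum_{p\in I}\ \sum_{j>j_1>\dots>j_s}\ \prod_{a=1}^s m_{j_a}(p)\le|I|\,\kappa^s.\tag{2}$$
Here $I$ refers to one word and may extend past its ends. The case $s=0$ is trivial.

For the induction step, fix an occurrence $o$ that meets $I$ and contributes to band $j_1$. Then $2^{j_1}\le\min(|I|,|o|)$. By Lemma 10(3), the positions at which it contributes lie in four intervals of length $2^{j_1-J+4}$. By induction, their total contribution is at most $64z_o2^{j_1-J}\kappa^{s-1}$. Summing over $j_1$ gives at most $128z_o\min(|I|,|o|)2^{-J}\kappa^{s-1}$.

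Each such $o$ has at least $\min(|I|,|o|)$ positions in the interval obtained by tripling $I$. Hence $\sum_oz_o\min(|I|,|o|)\le3|I|$, and (2) follows. The same step applies to a whole word $I$ with no upper restriction on $j_1$, since then $2^{j_1}\le|o|\le|I|$.

Now take $s=s_J$. At a scattered position, deleting fewer than $s$ bands leaves mass at least $\mu/2$. So the inner sum is at least $(\mu/2)^s/s!\ge(\mu/2s)^s$. The number of positions scattered in class $J$ is therefore at most $n(2s\kappa/\mu)^s$. By the choice of $J_0$, this is at most $n2^{-Js/2}\le n2^{-2h}$. Sum over the classes. ∎

*Proof of Theorem 5.* The maximal nodes that are letters or spell entries of $S$ partition the corpus. Charge each position the reciprocal of the length of its node. The total charge bounds $T(S)$. Put
$$c(p)=\sum_{o\ni p,\ (o,p)\text{ not deep}}\frac{z_o}{|P(o,p)|}.$$
Lemma 10(1) gives $\mathbb E\sum_pc(p)=O(h)\,\mathrm{LP}_k$. Call $(o,p)$ *good* if it is not deep and $1/|P(o,p)|\le4c(p)$. It suffices to show that, for all but $O(n/R)$ positions in expectation, a good piece lies inside a node that is a letter or spells an entry of $S$. Such a position is charged at most $4c(p)$, and any other at most $1$.

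By Lemma 10(3), the deep mass summed over all positions is at most $64\sum_oz_o|o|/R=64n/R$. Discard the $O(n/R)$ positions that are scattered or have deep mass at least $1/4$. At every other position the good mass is at least $1/2$, by Markov's inequality.

If the good shallow mass is at least $1/4$, then a good piece is a letter or is supplied by part 1, except with probability at most $e^{-h}$. Otherwise some class $J$ has good mass at least $\mu$. Since $p$ is not scattered, one of its bands $j$ has good mass at least $\theta_J$. Put $\tau=2^j$. At least a quarter of this mass is of one of the following four kinds.

- *The margin of $p$ exceeds $\tau$.* Then $g(o,p)\ge j-3$, while the height is at most $j-J$. By Lemma 10(2), the piece is the maximal block containing $p$ in its level-$(j-J)$ phrase. This does not depend on $o$, so part 2 supplies it.
- *The piece is longer than $\tau$.* Then it is a fixed phrase, and by Lemma 9(2) it is the level-$(j-J)$ phrase containing $p$. Again part 2 supplies it.
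- *The piece has length at most $\tau$, and $o$ starts in $[p-\tau,p]$.* Lemma 11 gives an occurrence $o'$ of a selected string that starts no later than one such $o$ and reaches $p+2\tau$. So $g(o',p)\ge g(o,p)$. If $F(o,p)$ is fixed in $o$, it has length at most $\tau$ and birth at most $j$, so it is fixed in $o'$. By Lemma 10(4), $P(o',p)$ contains $P(o,p)$ and has height greater than $j-2J$. Part 3 supplies it.
- *The mirror image of the preceding kind.* Use the selected suffixes.

Both bounds of the theorem thus hold in expectation. Markov's inequality and repetition finish the proof. ∎

## B Merges: proof of Theorem 6

**The algorithm.** Put $\lambda=(F_k+n/R)/k$. Since $F_k$ is unknown, we try all $n$ possible values and return the best run that respects the stated bound on rules. A pair of symbols is *frequent* if it currently occurs at least $\lambda$ times, counting overlaps. Perform $3h$ rounds of two steps.

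1. For every current symbol $a=a_0$, apply the full rules $a_ja_j\to a_{j+1}$ for $j=0,1,\dots$, as long as $j<h$ and $a_ja_j$ is frequent.
2. Divide the symbols into left and right so that left–right pairs account for at least a quarter of the occurrences of frequent pairs of unequal symbols. The method of conditional expectations finds such a division. Apply the full rule for every frequent left–right pair.

Step 1 uses at most $\ell=\min(h,\lfloor\log E\rfloor)$ rules per symbol.

**The description.** The optimal partial rules describe the corpus by a grammar with at most $k$ nonterminals. Its right-hand sides have total length at most $2k$. Its top-level sequences, one per word, have total length $F_k$. Following [6], we modify this grammar so that it always generates the current corpus. We never add an occurrence of a nonterminal.

If a nonterminal is used $m$ times in the derivation of the corpus, give each entry of its right-hand side weight $\min(\lambda,m)$. For top-level sequences take $m=1$. The occurrences of nonterminals weigh at most $2k\lambda+F_k\le3k\lambda$. Let $\Phi$ be the weight of the *explicit* symbols, meaning the entries that are not nonterminals. Initially $\Phi\le3k\lambda$. The weights have two properties.

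- If a rule makes at least $\lambda/2$ replacements in the corpus, all on explicit pairs, then it lowers $\Phi$ by at least $\lambda/2$.
- At most $\Phi+3k\lambda$ adjacencies of the corpus are infrequent. Indeed, each adjacency comes from two consecutive entries of one sequence. These produce $m$ copies of the same pair, and $m<\lambda$ if that pair is infrequent.

**Step 1.** Process the nonterminals bottom-up. Remove from each its maximal leading and trailing runs of equal symbols, and insert them beside each of its occurrences. Delete nonterminals that become empty. Afterwards every maximal run of the corpus is explicit in one sequence, so the rules can be applied to the grammar.

At most $2k$ distinct symbols are moved, and they use at most $2k\ell$ rules. Runs that contain no moved part only shrink. Hence every rule arising from an unmoved symbol lowers $\Phi$ by at least $\lambda/2$.

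There are at most two other runs per occurrence of a nonterminal. Each ends with at most $\ell+1$ symbols, apart from further copies of the last symbol $a_j$ of its doubling chain. Each further copy accounts for an occurrence of $a_ja_j$. If $j<h$, these weigh less than $\lambda$ per moved symbol. If $j=h$, they weigh at most $n/R$ altogether, since $a_h$ spells at least $R$ letters. These runs therefore add $O((\ell+1)k\lambda)$ to $\Phi$.

**Step 2.** Again working bottom-up, move out of each nonterminal its first symbol if that is right, and its last symbol if that is left. This adds at most $6k\lambda$ to $\Phi$ and makes every left–right pair explicit. Each rule of this step then lowers $\Phi$ by at least $\lambda/2$.

**Counting.** The total increase of $\Phi$ is $O(h(\ell+1)k\lambda)=O(\Lambda k\lambda)$. So there are $O(\Lambda k)$ rules, and $\Phi=O(\Lambda k\lambda)$ after every step.

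After step 1, at most $n/R$ adjacencies are frequent pairs of equal symbols. There are at most $F_k$ words. Hence the current length exceeds the number of occurrences of frequent unequal pairs by at most some $I=O(\Lambda k\lambda)$. Step 2 removes at least a quarter of the excess of the length over $I$. The final length is at most $I+(3/4)^{3h}n=O(\Lambda)(F_k+n/R)$. ∎

## C Lower bounds: proofs of Theorem 7 and Proposition 8

### C.1 Nested strings

Let $P$ be a doubly stochastic matrix on a finite set $\mathcal T$ of *tests*. Let $D,W,G$ be positive integers such that $WGP$ has integer entries. For each *vertex* $(i,t)\in[D]\times\mathcal T$ we define a string $X_{i,t}$. It consists of

- $DWG^i$ distinct letters private to this vertex, and
- $WG^{i-j}P(t,t')$ copies of $X_{j,t'}$, for every $j<i$ and $t'\in\mathcal T$.

Arrange them so that a private letter precedes each copy; there are enough private letters for this. The corpus has $G^{D-i}$ copies of each $X_{i,t}$. Put $n_1=D|\mathcal T|G^D$, which bounds the number of words.

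For a set $A$ of vertices, call a position *exposed* if it lies in no copy of a string indexed by $A$. For $I\subseteq[D]$, take a stationary $P$-walk of $|I|$ tests and assign them to the layers of $I$ in decreasing order. Let $q_I(A)$ be the probability that the walk avoids $A$, and put
$$U(A)=\sum_{I\subseteq[D]}W^{|I|}q_I(A).$$

**Lemma 13 (Encoding).** *The corpus has $E=1$ and length $n_1((1+W)^D-1)$. Exactly $n_1(U(A)-1)$ positions are exposed, and $T_{|A|}\le2n_1U(A)$. Conversely, for every set $S$ of nonempty strings there is $A$ with $|A|\le|S|$ such that no occurrence of a string of $S$ contains an exposed position.*

*Proof.* Classify positions by the set $I\ne\emptyset$ of layers of the copies that contain them. Multiplying the numbers of copies shows that $n_1W^{|I|}q_I(A)$ positions of class $I$ are exposed. This gives the number of exposed positions, and $A=\emptyset$ gives the length.

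Use the maximal copies indexed by $A$ as tokens. Each is a whole word or follows an exposed letter. This gives the bound on $T_{|A|}$.

Now take an occurrence of a string $v$, and the smallest copy $X_{i,t}$ containing it. Then $v$ contains a private letter of $(i,t)$. That letter appears once in $X_{i,t}$, so $v$ is not a square. It also appears only at one fixed offset in copies of $X_{i,t}$, so every occurrence of $v$ lies in such a copy. Mapping each $v\in S$ that occurs to its vertex $(i,t)$ gives $A$. ∎

*Proof of Proposition 8.* (a) Take one test, $W=G=1$ and $D=kL$. Then $n=D(2^D-1)$, and $m$ entries leave at least $D(2^{D-m}-1)$ tokens. In the relaxation give value $1/L$ to each of the $D$ strings and to every copy at nesting depth at most $L$, where words have depth one. Complete the solution with single letters. Its cost is at most $2D\sum_{j\le L}\binom Dj$. This is at most $n^\epsilon$ when $k$ is a large constant and $L$ is large.

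(b) Take the words $a^j$ for $R<j\le2R$. Put $y=2/R$ on $a^2,\dots,a^{2R}$, and split each word in two at a uniformly random interior cut. This is feasible for $k=4$ and costs $2R$. With $m$ entries, at most $(m+2)^r$ lengths can be written with at most $r$ tokens. So half the words need $\Omega(\log R/\log(m+2))$ tokens. ∎

### C.2 Two external results

A *unique game* is a biregular bipartite graph with *centres* $v$, *leaves* $w$, and a permutation $\pi_{vw}$ of $[K]$ on each edge. A labelling $\sigma$ satisfies the edge if $\pi_{vw}(\sigma(w))=\sigma(v)$. We use the Unique Games Conjecture in its equivalent strong form [9]. For every $\zeta>0$ there is $K$ such that the following two cases are NP-hard to distinguish.

- YES: some labelling satisfies all edges at a $1-\zeta$ fraction of the centres.
- NO: every labelling satisfies at most a $\zeta$ fraction of the edges.

Write $\mathrm{Inf}^{\le d}_j$ for the degree-$d$ influence of coordinate $j$. It is a convex function of its argument, and its sum over $j$ is at most $d$ for a $[0,1]$-valued function. For standard Gaussians with correlation $\rho$, let $\Gamma_\rho(a,b)$ be the probability that the first lies in its lower tail of measure $a$ and the second in its upper tail of measure $b$.

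Mossel's bound [13] is the following. Fix a pair of finite random variables with maximal correlation $\rho<1$, and fix $\gamma>0$. There are $d$ and $\tau>0$ such that, for every $K$, functions $F,H$ into $[0,1]$ of the two sides of $K$ independent copies satisfy
$$\mathbb E[FH]\ge\Gamma_\rho(\mathbb EF,\mathbb EH)-\gamma$$
whenever $\min(\mathrm{Inf}^{\le d}_jF,\mathrm{Inf}^{\le d}_jH)\le\tau$ for all $j$.

We need one consequence, a quantitative form of the "It Ain't Over Till It's Over" theorem [14]. Let $x$ be uniform in $\mathbb Z_L^K$. Obtain $m$ by *erasing* each coordinate, that is, replacing it by $*$, independently with probability $1/(L+1)$.

**Lemma 14.** *For every $\eta>0$ and $L\ge2$ there are $\delta\ge2^{-O_\eta(L)}$, $d$ and $\tau>0$ with the following property. If $F:\mathbb Z_L^K\to[0,1]$ has mean at least $\eta/2$ and all degree-$d$ influences at most $\tau$, then $\Pr_m[\,\mathbb E[F\mid m]<\delta\,]\le1/8$.*

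*Proof.* Erasure has maximal correlation $\rho=\sqrt{L/(L+1)}$. Put $\Gamma=\Gamma_\rho(\eta/2,1/8)$. Write the second Gaussian as $\rho X+Z/\sqrt{L+1}$, with $Z$ independent of $X$. Confining $X$ to a unit interval and requiring $Z\ge C_\eta\sqrt L$ shows that $\Gamma\ge2^{-O_\eta(L)}$.

Take $\gamma=\Gamma/2$ and $\delta=\Gamma/4$. If the indicator $H$ of the stated event had mean above $1/8$, we would get $\delta\ge\mathbb E[FH]\ge\Gamma/2$, a contradiction. ∎

### C.3 Proof of Theorem 7

Fix a small $\eta>0$ and an integer $L\ge2$. Take $\delta,d,\tau$ from Lemma 14, and a unique game with $\zeta<\min(1/L,\eta\tau^2/(8d))$.

**The tests.** A test is a pair $(v,m)$ with $m\in(\mathbb Z_L\cup\{*\})^K$. A *point* is a pair $(w,x)$ with $x\in\mathbb Z_L^K$. We move between them in two ways.

- To *exit* $(v,m)$, fill the stars uniformly to get $x$, choose a random neighbour $w$, and go to $(w,(x+\mathbf1)\circ\pi_{vw})$.
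- To *enter* a test from $(w,x)$, choose a random neighbour $v$ and erase coordinates of $x\circ\pi_{vw}^{-1}$.

Both moves carry the uniform distribution to the uniform distribution. Let $P$ be an exit followed by an entry. Put
$$D=\lceil L/\eta\rceil,\qquad k=\lfloor3D|\mathcal T|/L\rfloor,\qquad\alpha=\eta^2L/6.$$
Let $W$ satisfy $W^\eta\ge8/(\eta\delta^2)$. This holds for all $W\ge2^{C_\eta L}$, with a suitable constant $C_\eta$. By Lemma 13, $n_1W^D\le n\le n_1(2W)^D$.

**Completeness.** In every layer put into $A$ the tests $(v,m)$ for which $v$ has an unsatisfied edge or $m_{\sigma(v)}\in\{0,*\}$. Then $|A|\le k$. Along a walk that avoids $A$, the value $m_{\sigma(v)}$ increases by one at each step and is never zero. Such a walk has fewer than $L$ tests. Hence $U(A)\le2^DW^L$, and
$$T_k\le n\,W^{-(1-2\eta)D}.\tag{3}$$

**Soundness.** Let $|A|\le\alpha k$, so that $A$ has density at most $\eta^2/2$. Then at least $(1-\eta)D$ layers are *sparse*, meaning that $A$ has density at most $\eta/2$ in them. Define functions on points by $u_0=1$ and
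$$u_i(z)=u_{i-1}(z)+W\,\mathbb E\big[\mathbf1[(i,t)\notin A]\;u_{i-1}(z')\big],\tag{4}$$
where $t$ is entered from $z$ and $z'$ is an exit of $t$. Expanding the recursion gives $\mathbb Eu_D=U(A)$.

Let $\phi_i(w)$ be the largest $\phi$ such that $u_i(w,x)\ge W^\phi$ for at least half of all $x$. It is nondecreasing in $i$, and $\phi_0=0$. Call $w$ *stalled* in layer $i$ if $\phi_i(w)<\phi_{i-1}(w)+1-\eta$. We claim that in a sparse layer less than a $5\eta$ fraction of the leaves is stalled.

Suppose otherwise, and write $\phi=\phi_{i-1}$. Define
$$C_w=\{x:u_{i-1}(w,x)\ge W^{\phi(w)}\},\qquad B_w=\{x:u_i(w,x)<W^{\phi(w)+1-\eta}\}.$$
Every $C_w$ has measure at least $1/2$, and so does $B_w$ for stalled $w$. For each centre choose $\theta_v$ such that at least an $\eta$ fraction of its neighbours have $\phi\ge\theta_v$ and at most an $\eta$ fraction have $\phi>\theta_v$. Averaging over the neighbours $w$ of $v$, put
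$$F_v(x)=\Pr_w\big[\phi(w)\ge\theta_v,\ (x+\mathbf1)\circ\pi_{vw}\in C_w\big],$$
$$H_v(x)=\Pr_w\big[\phi(w)\le\theta_v,\ x\circ\pi_{vw}\in B_w\big].$$
Always $\mathbb EF_v\ge\eta/2$. We make three further observations.

- For at least a $3\eta$ fraction of the centres, at least a $2\eta$ fraction of the neighbours is stalled. These centres have $\mathbb EH_v\ge\eta/2$.
- At most an $\eta$ fraction of the centres has more than half of its layer-$i$ tests in $A$.
- At most an $\eta$ fraction of the centres has a coordinate of degree-$d$ influence above $\tau$ in $F_v$ or $H_v$.

For the last observation, label each such centre by such a coordinate. Give each leaf a random label from the list of at most $4d/\tau$ coordinates with influence at least $\tau/2$ in the indicator of $B_w$ or $C_w$. By convexity, the matching label is listed for at least a $\tau/2$ fraction of the centre's neighbours. If the observation failed, we would satisfy at least an $\eta\tau^2/(8d)>\zeta$ fraction of the edges in expectation.

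So at least an $\eta$ fraction of the centres has $\mathbb EH_v\ge\eta/2$ and belongs to neither exceptional set. By Lemma 14, at least a quarter of the tests of each such centre lie outside $A$ and have $\mathbb E[F_v\mid m]\ge\delta$ and $\mathbb E[H_v\mid m]\ge\delta$.

Take a uniform point $z=(w,x)$, enter a test $t$, and exit to $z'=(w',x')$. Given $t$, the two points are independent. Therefore the event
$$x\in B_w,\qquad(i,t)\notin A,\qquad x'\in C_{w'},\qquad\phi(w')\ge\phi(w)$$
has probability at least $\eta\delta^2/4$. But for each $z$ with $x\in B_w$, equation (4) bounds its conditional probability by $u_i(z)/W^{\phi(w)+1}<W^{-\eta}$. This contradicts the choice of $W$ and proves the claim.

Summing over the sparse layers gives $\mathbb E\phi_D\ge(1-\eta)^2(1-5\eta)D\ge(1-7\eta)D$. By Jensen's inequality, $U(A)\ge\frac12W^{(1-7\eta)D}$. By Lemma 13, every vocabulary of size at most $\alpha k$ leaves the exposed positions of some such $A$ as single tokens. Hence
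$$T_{\lfloor\alpha k\rfloor}\ge n\,W^{-8\eta D}.\tag{5}$$

**Parameters.** For (a), take $L=\lfloor c'\sqrt{\log R}\rfloor$ and $W=\lceil R^{1/((1-2\eta)D)}\rceil$. If $c'=c'(\eta)$ is small enough, then $W\ge2^{C_\eta L}$. Let $G$ be a common denominator of $P$, which can be taken of polynomial size by biregularity. As $D$ is constant, the corpus has polynomial length. Equations (3) and (5) give $T_k\le n/R$ and $T_{\lfloor\alpha k\rfloor}\ge n/R^{O(\eta)}$.

For (b), take $L$ large enough for the prescribed $\alpha$, and $G=1$. Let $W$ be a polynomially bounded multiple of that denominator with $W\ge\max(n_1,2^{C_\eta L})$. Then $W^D\le n\le W^{(1+2\eta)D}$. So (3) and (5) give $T_k\le n^{4\eta}$ and $T_{\lfloor\alpha k\rfloor}\ge n^{1-8\eta}$. In both parts choose $\eta$ small in terms of $\epsilon$.

**Binary corpora.** As in [4, 7], number the letters with $r=O(\log n)$ bits, and replace the letter numbered $b_1\cdots b_r$ by $110b_10b_2\cdots0b_r0$. The length and the YES bound grow by a factor $O(\log n)$.

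The string $11$ occurs only at the start of a codeword. Hence all occurrences of a binary entry contain the same sequence of complete codewords. Apply Lemma 13 to the nonempty strings decoded from the entries. The codeword of an exposed position lies inside no token, so it has a token boundary in its interior. The NO bound is therefore preserved, and the logarithmic factors are absorbed in $n^\epsilon$. ∎
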